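\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The convolution root problem for random sums]{The convolution root problem for arbitrary random sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract}. Suppose that the law of a random sum $X_1+\cdots+X_N$ belongs to a given class. We determine all counting variables $N$ for which the law of $X_1$ must belong to the same class. No moment or regularity condition is imposed on $N$. Let $\Phi$ be the generating function of $N$. For subexponential distributions, the criterion is that $\Phi$ converges beyond $1$. For locally subexponential distributions and for bounded subexponential densities, $\Phi$ must also have no critical point in the open unit disc. For convolution equivalent distributions, $\Phi$ must be unbounded and free of critical points in its whole disc of convergence. For the corresponding long-tailed classes, only $N=1$ qualifies.

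\medskip
\noindent{\bf Key words or phrases}: subexponential densities, local subexponentiality, convolution equivalence, convolution roots, random sums

\noindent{\bf Mathematics Subject Classification}: 60E05, 60G50, 40E05
}

\section{Introduction and main results}

Write $\R_+=[0,\infty)$ and $\N=\{1,2,\dots\}$. A distribution is a probability measure on $\R$, and $\cP_+$ is the set of distributions carried by $\R_+$. A finite measure $\xi$ has total mass $\|\xi\|$, tail $\bar\xi(x)=\xi((x,\infty))$ and transform $\widehat\xi(s)=\int e^{sx}\xi(dx)$. Convolutions of measures are written $\xi*\eta$ and $\xi^{n*}$, and those of functions $f\otimes g$ and $f^{n\otimes}$. We put $f*\xi(x)=\int f(x-y)\xi(dy)$. The relation $f\sim g$ means that $f(x)/g(x)\to1$ as $x\to\infty$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\begin{defn}
(i) The class ${\bf L}$ consists of the nonnegative, eventually positive, measurable functions $g$ with $g(x+a)\sim g(x)$ for all $a\in\R$. The class $\cL_d$ consists of the probability densities in ${\bf L}$, and $\cS_d$ of those $g\in\cL_d$ with $g\otimes g\sim2g$.

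(ii) A distribution is in $\cL_{ac}$, respectively $\cS_{ac}$, if it has a density in $\cL_d$, respectively $\cS_d$. It is in $\cB$ if one of its convolution powers has a bounded density.

(iii) A distribution $\rho$ is in $\cL_{loc}$ if $\rho((x,x+c])\in{\bf L}$ for all $c>0$. It is in $\cS_{loc}$ if, in addition, $\rho^{2*}((x,x+c])\sim2\rho((x,x+c])$ for all $c>0$.

(iv) Let $\gamma\ge0$. A distribution $\rho$ is in $\cL(\gamma)$ if $e^{\gamma x}\bar\rho(x)\in{\bf L}$. It is in $\cS(\gamma)$ if, in addition, $\widehat\rho(\gamma)<\infty$ and $\overline{\rho^{2*}}\sim2\widehat\rho(\gamma)\bar\rho$. We write $\cL=\cL(0)$ and $\cS=\cS(0)$.
\end{defn}

The members of $\cS$, $\cS_{loc}$ and $\cS(\gamma)$ are the {\it subexponential}, {\it locally subexponential} and {\it convolution equivalent} distributions. The members of $\cS_d$ are the {\it subexponential densities}. See Foss et al.\ \cite{fkz} for background. The class $\cB$ contains every distribution with a bounded or square integrable density.

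Let $N$ be any random variable with values in $\N$. Put
\[
p_n=P(N=n),\qquad \Phi(z)=\sum_{n\ge1}p_nz^n .
\]
Let $R\in[1,\infty]$ be the radius of convergence of $\Phi$, and let $\Phi(R)=\lim_{r\uparrow R}\Phi(r)$. A power series is applied to a measure or to a function by reading powers as convolution powers. Thus $\Phi(\mu)=\sum p_n\mu^{n*}$ is the law of $X_1+\cdots+X_N$, where the $X_i$ have law $\mu$ and all the variables are independent.

A counting variable which can vanish is always understood to be conditioned on being positive. This only removes an atom at the origin from the sum. It does not affect $R$, the zeros of $\Phi'$, or the finiteness of $\Phi(R)$.

\begin{defn}
A class $\mathcal C$ of distributions is {\it closed under $\Phi$-roots} if $\Phi(\mu)\in\mathcal C$ implies $\mu\in\mathcal C$.
\end{defn}

The passage from $\mu$ to $\Phi(\mu)$ has been understood for analytic $\Phi$ since Chover et al.\ \cite{cnw}. For the reverse passage, the known results point in opposite directions. They are positive for Poisson and geometric $N$ \cite{egv,eg82,wa08,sw23}. For constant $N$, Embrechts and Goldie \cite{eg80,eg82} conjectured that $\cL(\gamma)$ and $\cS(\gamma)$ are closed. In this case, however, closure fails for $\cL(\gamma)$ by Shimura and Watanabe \cite{sw05}, for $\cS_{ac}$ by Watanabe and Yamamuro \cite{wy17}, and for $\cS_{loc}$ and $\cS(\gamma)$ with $\gamma>0$ by Watanabe \cite{wa19}. Our main theorem settles the problem for every $N$.

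\begin{thm}
Let $\gamma>0$.

(i) The class $\cS$ is closed under $\Phi$-roots if and only if $R>1$.

(ii) Each of the classes $\cS_{loc}$ and $\cS_{ac}\cap\cB$ is closed under $\Phi$-roots if and only if
\[
R>1\quad\text{and}\quad\Phi'(z)\ne0\ \text{ for all complex $z$ with }|z|<1 .
\]

(iii) The class $\cS(\gamma)$ is closed under $\Phi$-roots if and only if
\[
\Phi(R)=\infty\quad\text{and}\quad\Phi'(z)\ne0\ \text{ for all complex $z$ with }|z|<R .
\]

(iv) Each of the classes $\cL$, $\cL(\gamma)$, $\cL_{loc}$ and $\cL_{ac}$ is closed under $\Phi$-roots if and only if $p_1=1$.

The same criteria hold for the intersections of these classes with $\cP_+$, with one exception. If $R=1$, then $\cS(\gamma)\cap\cP_+$ and $\cL(\gamma)\cap\cP_+$ contain no distribution $\Phi(\mu)$, and so they are trivially closed.
\end{thm}

The failures found in \cite{wy17,wa19} are thus due to the critical point of $z^n$ at the origin. The theorem also shows where the positive and the negative cases meet.

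\begin{cor}
Let $\gamma>0$.

(i) If $N$ is Poisson, negative binomial or logarithmic, then $\cS_{loc}$, $\cS_{ac}\cap\cB$ and $\cS(\gamma)$ are closed under $\Phi$-roots.

(ii) If $N$ is binomial with parameters $n\ge2$ and $p$, then $\cS_{loc}$ and $\cS_{ac}\cap\cB$ are closed under $\Phi$-roots exactly when $p\le1/2$. If $N-1$ is Poisson with mean $a$, they are closed exactly when $a\le1$.

(iii) Suppose that $p_1<1$ and $p_n\le C^n/n!$ for all $n$. Then $\cS(\gamma)$ is closed under $\Phi$-roots if and only if $N$ is Poisson.
\end{cor}

Theorem 1.1 is deduced from three results. The first concerns a single distribution $\mu$ and the condition
\begin{equation}\label{W}
\Phi'(\widehat\mu(it))\ne0\quad\text{for all }t\in\R .
\end{equation}
For $\Phi(z)=z^n$ with $n\ge2$, this is the Wiener condition of Watanabe \cite{wa19}. We take from that paper the use of Wiener's theorem and of a periodic perturbation. Part (iii) below shows that the conclusion is unstable at every $\mu\in\cS_{ac}\cap\cB$ for which \eqref{W} fails.

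\begin{thm}
Let $R>1$ and let $\mu$ be a distribution on $\R$.

(i) If \eqref{W} holds and $\Phi(\mu)\in\cS_{loc}$, then $\mu\in\cS_{loc}$, and
\[
\Phi(\mu)((x,x+c])\sim\Phi'(1)\,\mu((x,x+c])\quad\text{for all }c>0 .
\]

(ii) If \eqref{W} holds, $p_1>0$ and $\Phi(\mu)\in\cS_{ac}\cap\cB$, then $\mu\in\cS_{ac}\cap\cB$.

(iii) If \eqref{W} fails and $\mu\in\cS_{ac}\cap\cB$, then for every $\eps>0$ there is a distribution $\eta$ such that
\[
(1-\eps)\mu\le\eta\le(1+\eps)\mu,\qquad \eta\notin\cL_{loc},\qquad \Phi(\eta)\in\cS_{ac}\cap\cB .
\]
\end{thm}

The other two results show that a singularity of $\Phi$ at $1$ is always an obstruction, whether or not there are critical points. The law of $N$ may have infinite mean, or all moments, or arbitrarily long gaps in its support. For this reason the proofs cannot use an asymptotic formula for random sums. They build the root one scale at a time.

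\begin{thm}
(i) If $p_1<1$, there is a distribution $\mu$ with a bounded density such that $\mu\notin\cL_{loc}$ and $\Phi(\mu)\in\cL_{ac}$.

(ii) If $R=1$, there is a distribution $\mu$ with a bounded density such that $\mu\notin\cS_{loc}$ and $\Phi(\mu)\in\cS_{ac}$.

In both parts we can take $\mu\in\cP_+$. We can instead arrange that $\widehat\mu(-s)=1$ for some $s>0$.
\end{thm}

\begin{thm}
(i) If $p_1<1$, there is $\mu\in\cP_+\setminus\cL$ with $\Phi(\mu)\in\cL$.

(ii) If $R=1$, there is $\mu\in\cP_+\setminus\cL$ with $\Phi(\mu)\in\cS$.
\end{thm}

Theorem 1.2 is proved in Sect.\ 2, and Theorems 1.3 and 1.4 in Sect.\ 3. They are combined in Sect.\ 4 to give Theorem 1.1 and its corollary. Sect.\ 5 compares the results with earlier work.

\section{Proof of Theorem 1.2}

We shall use the following standard facts; see \cite{fkz,wy10}. Let $g\in{\bf L}$ and $s>0$. Then $g(x+a)/g(x)\to1$ locally uniformly in $a$, and $e^{sx}g(x)\to\infty$. For large $x$, we have $g(x+y)\le2e^{sy}g(x)$ for all $y\ge0$. If $g$ is integrable, then $g(x)\to0$. Further, $\cL_{ac}\subset\cL_{loc}$ and $\cS_{ac}\subset\cS_{loc}$, and every $\rho\in\cL_{loc}$ satisfies $\rho((x,x+c])\sim c\rho((x,x+1])$.

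The next lemma linearizes $\Phi$ at infinity. It requires $\mu$ to be dominated by a regular distribution, but asks for no regularity of $\mu$ itself.

\begin{lem}
Let $R>1$, let $\mu$ be a distribution, and put $K=\Phi'(\mu)$.

(i) Let $\zeta\in\cS_{loc}$ and $g(x)=\zeta((x,x+1])$. Suppose that $\mu*\lambda\le\zeta$ for a nonzero measure $\lambda$ with compact support. Then every sequence tending to $\infty$ has a subsequence $\{x_n\}$ along which $\mu(x_n+\cdot)/g(x_n)$ converges vaguely. Any such limit $\theta$ satisfies $\sup_y\theta([y,y+1])<\infty$, and
\[
\Phi(\mu)(x_n+\cdot)/g(x_n)\to K*\theta\quad\text{vaguely}.
\]

(ii) Let $g\in\cS_d$. Suppose that $\mu\in\cB$ has a density $f\le Cg$. Let $h$ be a bounded measurable function with $f(x)=h(x)g(x)$ for large $x$. Then
\[
\lim_{x\to\infty}\Big(\frac{\Phi(f)(x)}{g(x)}-h*K(x)\Big)=0 .
\]
\end{lem}

\begin{proof}
We treat the two cases together. In case (i), write $\xi^\sharp(x)=\xi((x,x+1])$. In case (ii), put $\zeta(dx)=g(x)dx$ and let $\lambda$ be the mass $1/C$ at $0$. In that case $\xi^\sharp$ denotes the density of $\xi$, computed pointwise from $f$ and $g$ by convolution integrals. Let $[-b,b]$ contain the support of $\lambda$. In both cases there is $C_1$ with $\mu^\sharp(x)\le C_1g(x)$ for large $x$. In case (i), this follows from
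\[
\|\lambda\|\,\mu((x,x+1])\le\zeta((x-b,x+1+b]),
\]
and it gives the compactness assertion and the bound on $\theta$.

{\it Step 1.} For large $A$, put
\[
I_A(x)=\int_{\{|y|>A,\ x-y\ge A-1\}}g(x-y)\mu(dy),\qquad
\eps_A=\sup_{x\ge A}\frac{I_A(x)}{g(x)} .
\]
We show that $\eps_A\to0$. Let $\zeta_A$ be the restriction of $\zeta$ to $\{|y|>A\}$. For $x>2A$,
\[
(\zeta^{2*})^\sharp(x)=2\int_{[-A,A]}g(x-y)\zeta(dy)+(\zeta_A^{2*})^\sharp(x).
\]
Hence $(\zeta_A^{2*})^\sharp(x)/g(x)\to2\|\zeta_A\|$. If $A$ is large, then $g(t)\le2g(t-a)$ for $t\ge A-1$ and $|a|\le b$. Integrating in $a$ with respect to $\lambda$ and using $\mu*\lambda\le\zeta$, we get
\[
\|\lambda\|I_A(x)\le2(\zeta_{A-b-2}^{2*})^\sharp(x).
\]
So $\limsup_xI_A(x)/g(x)\to0$ as $A\to\infty$. Since $I_A$ decreases in $A$, it follows that $\eps_A\to0$.

Fix a large $A$. Let $\alpha$ and $\beta$ be the restrictions of $\mu$ to $(-\infty,A]$ and $(A,\infty)$, and let $v=g1_{[A-1,\infty)}$. Then $v$ is bounded and $\beta^\sharp\le C_1v$. The function $v*\beta$ is at most $I_A$ and vanishes on $(-\infty,A)$, so $v*\beta\le\eps_Av$. Therefore
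\begin{equation}\label{beta}
(\beta^{k*})^\sharp\le C_1\eps_A^{k-1}v,\qquad k\ge1 .
\end{equation}

{\it Step 2.} Let $\Lambda$ be a power series with nonnegative coefficients and radius of convergence greater than $1$. Since $\widehat\alpha(s)\le e^{sA}$ for $s>0$, the tail of $\Lambda(\alpha)$ decays exponentially, and so it is $o(g)$. We claim that
\begin{equation}\label{alpha}
\limsup_{x\to\infty}\frac{v*\Lambda(\alpha)(x)}{g(x)}\le\Lambda(1).
\end{equation}
Let $\delta>0$ be small. Choose $B\ge A$ with $\eps_B\le\delta/2$. Choose $x_0\ge B$ such that $g(x')\le(1+\delta/2)g(x)$ whenever $x\ge x_0$ and $|x'-x|\le B$. Then choose $x_1\ge x_0$ with
\[
\sup_{x\ge x_0}g(x)\le(1+\delta)g(x_1),
\]
and put $w(x)=g(x\vee x_1)$.

We have $w*\alpha\le(1+\delta)w$ on all of $\R$. For $x\le x_1$, this is due to the choice of $x_1$. For $x>x_1$, the integral over $[-B,A]$ is at most $(1+\delta/2)g(x)$, and the integral over $(-\infty,-B)$ is at most $I_B(x)\le\delta g(x)/2$. As $v\le w+C1_{(-\infty,x_1)}$, we obtain
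\[
v*\Lambda(\alpha)(x)\le\Lambda(1+\delta)w(x)+C\,\overline{\Lambda(\alpha)}(x-x_1).
\]
Divide by $g(x)$, and let $x\to\infty$ and then $\delta\to0$. This proves \eqref{alpha}.

{\it Step 3.} We estimate the terms of the expansion
\[
\Phi(\mu)=\Phi(\alpha)+\Phi'(\alpha)*\beta+\sum_{k\ge2}\frac{\Phi^{(k)}(\alpha)}{k!}*\beta^{k*}.
\]
There is $l$ such that $(\alpha^{l*})^\sharp$ is bounded. For $n\le l$, the function $(\alpha^{n*})^\sharp$ vanishes on $(lA,\infty)$. So, for $x>lA$, we have $\Phi(\alpha)^\sharp(x)\le C\Lambda(\alpha)([x-lA,\infty))$ with $\Lambda(z)=\sum_{n\ge l}p_nz^{n-l}$. Thus the first term contributes $o(g)$.

For the sum over $k\ge2$, use \eqref{beta} and then \eqref{alpha} with $\Lambda=\sum_{k\ge2}\eps_A^{k-1}\Phi^{(k)}/k!$. This series has radius at least $R-\eps_A>1$, and $\Lambda(1)\le C\eps_A$ with $C$ independent of large $A$. The contribution is therefore at most $(C\eps_A+o(1))g$.

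Finally, let $K_0$ be the restriction of $\Phi'(\alpha)$ to a compact interval. Then $K_0\le K$, $v*K_0/g\to\|K_0\|$, and $K_0*\beta=K_0*\mu$ on a right half line. By \eqref{alpha} with $\Lambda=\Phi'$, the measure $(\Phi'(\alpha)-K_0)*\beta$ contributes at most $(C_1\|K-K_0\|+o(1))g$.

Let $\eps>0$, and take first $A$ and then the interval large. We obtain a compactly supported $K_0\le K$ and a nonnegative measure $\xi$ such that $\Phi(\mu)=K_0*\mu+\xi$ on a right half line, and
\[
\|K-K_0\|\le\eps,\qquad\limsup_{x\to\infty}\xi^\sharp(x)/g(x)\le\eps .
\]
In case (i), $(K_0*\mu)(x_n+\cdot)/g(x_n)\to K_0*\theta$ vaguely. In case (ii), $f*K_0/g-h*K_0\to0$. Letting $\eps\to0$ gives both assertions.
\end{proof}

In the rest of this section, $m=\Phi'(1)$ and $\rho=\Phi(\mu)$.

\begin{proof}[Proof of (i) of Theorem 1.2]
Choose $n$ with $p_n>0$. Let $\lambda$ be the restriction of $p_n\mu^{(n-1)*}$ to a compact interval of positive mass. Then $\mu*\lambda\le\rho$, so (i) of Lemma 2.1 applies with $\zeta=\rho$. Since $\rho\in\cL_{loc}$, every limit $\theta$ satisfies
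\begin{equation}\label{Leb}
K*\theta(dx)=dx .
\end{equation}
Let $\varphi$ be continuous with compact support. The function $h=\varphi*\theta-m^{-1}\int\varphi$ is bounded and continuous, and $h*K=0$ by \eqref{Leb}. Let $k$ be the convolution of a Gaussian density with $K$. By \eqref{W}, the Fourier transform of $k$ has no zero. Wiener's theorem \cite[Chapter 9]{ru} says that the translates of such a function span a dense subspace of $L^1(\R)$. As $h\otimes k=0$, we conclude that $h=0$. Thus $\theta(dx)=m^{-1}dx$ for every limit $\theta$, and
\[
\mu((x,x+c])\sim cg(x)/m\quad\text{for all }c>0 .
\]
On the whole line, asymptotic equivalence alone does not preserve these classes; see Theorem 1.2 of \cite{wy17}. We therefore apply (i) of Lemma 2.1 again, with $z^2$ in place of $\Phi$ and the same $\zeta$. It gives $\mu^{2*}((x,x+c])\sim2cg(x)/m$. Hence $\mu\in\cS_{loc}$.
\end{proof}

\begin{proof}[Proof of (ii) of Theorem 1.2]
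Let $g\in\cS_d$ be a density of $\rho$. Since $\mu\le\rho/p_1$, the distribution $\mu$ lies in $\cB$ and has a density $f=hg$ with $0\le h\le1/p_1$. By part (i), the integral of $h(x+\cdot)$ over a bounded interval tends to $1/m$ times its length. As $h$ is bounded, $h\otimes k(x)\to m^{-1}\int k$ for all $k\in L^1(\R)$.

The measure $K$ is the sum of the mass $p_1$ at $0$ and an absolutely continuous measure of mass $m-p_1$. So (ii) of Lemma 2.1 gives
\[
\Phi(f)(x)/g(x)=p_1h(x)+(m-p_1)/m+o(1).
\]
The left side equals $1$ outside a null set. Redefine $h$ to be $1/m$ on that set. Then $f\sim g/m$, and the same lemma applied to $z^2$ gives $f\otimes f\sim2g/m$. Thus $f\in\cS_d$.
\end{proof}

\begin{proof}[Proof of (iii) of Theorem 1.2]
Let $g\in\cS_d$ be a density of $\mu$, and let $\Phi'(\widehat\mu(it))=0$. Then $t\ne0$. Take a compact interval $I$ with $\mu(I)>0$. The functions $1$, $\cos tx$ and $\sin tx$ are linearly independent in $L^2(I,\mu)$. So they have a real linear combination $Q$ such that
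\[
h_0(x)=\cos tx-Q(x)1_I(x)
\]
is orthogonal to all three in $L^2(\R,\mu)$. For small $\delta>0$, the function $f=(1+\delta h_0)g$ is the density of a distribution $\eta\in\cB$ which lies between $(1-\eps)\mu$ and $(1+\eps)\mu$. Moreover $\widehat\eta(it)=\widehat\mu(it)$. Comparison of adjacent intervals of length $\pi/|t|$ shows that $\eta\notin\cL_{loc}$.

Both $\Phi'$ and $(\Phi^2)'=2\Phi\Phi'$ vanish at $\widehat\eta(\pm it)$. Apply (ii) of Lemma 2.1 to $\eta$ and $h(x)=1+\delta\cos tx$, once with $\Phi$ and once with $\Phi^2$. We find that
\[
\Phi(f)\sim mg,\qquad\Phi(f)\otimes\Phi(f)\sim2mg .
\]
Hence $\Phi(\eta)\in\cS_{ac}$. It lies in $\cB$ because $\eta$ is a convolution factor of it.
\end{proof}

\section{Proofs of Theorems 1.3 and 1.4}

We begin with densities. Put
\[
\omega(x)=(1+|x|)^{-2},\qquad\kappa=\omega1_{\R_+}.
\]
Then $\kappa\in\cS_d$ and $\kappa\otimes\kappa\le8\kappa$. For a function $h$ and $A\ge1$, write $h_A(x)=A^{-1}h(x/A)$.

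A {\it block} is a function $\varphi\ge0$ which vanishes on $(-\infty,0)$, is locally Lipschitz on $\R_+$, and satisfies $\varphi+|\varphi'|\le C\kappa$ almost everywhere. For $0<u<1$, put
\[
\Psi_u(z)=\Phi(u+z)-\Phi(u)=\sum_{k\ge1}c_kz^k .
\]
Here $c_k\ge0$ and $c_1>0$. We call a block $\varphi$ {\it admissible for $u$} if $\int\varphi<1-u$ and $\Psi_u(\varphi)\ge c\kappa$ for some $c>0$.

The first lemma says that, when a block is added at a very large scale, the earlier part of the density acts on it only through its mass $u$.

\begin{lem}
Let $c\kappa\le f\le C\omega$ and $u=\int f<1$. Let $\varphi$ be admissible for $u$, and put $\psi=\Psi_u(\varphi)$. Then $\Phi(f)\le C\omega$ and $\psi$ is a block. As $A\to\infty$, the following hold.

(i) Uniformly on $[1,\infty)$,
\[
\frac{\Phi\big(f+\varphi_A+A^{-3/2}1_{(A,A+1]}\big)}{\Phi(f)+\psi_A}\to1 .
\]

(ii) If $0\le v\le C\omega$, then $v\otimes\psi_A\le(\int v+o(1))\psi_A$ uniformly on $\R_+$.
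\end{lem}

\begin{proof}
Let $w=\int\varphi$. Among $k$ numbers with sum $x$, one has modulus at least $|x|/k$. Also $\omega(x/k)\le k^2\omega(x)$. On $\R_+$ we have $(\varphi^{k\otimes})'=\varphi(0)\varphi^{(k-1)\otimes}+\varphi'\otimes\varphi^{(k-1)\otimes}$ for $k\ge2$. It follows that
\begin{equation}\label{pow}
f^{k\otimes}\le Ck^3u^k\omega,\qquad
\varphi^{k\otimes}+|(\varphi^{k\otimes})'|\le Ck^3w^k\kappa ,
\end{equation}
with $C$ independent of $k$. Since $u+w<1$, this proves the first two assertions.

Next, for all $t\in\R$ and $A\ge1$,
\begin{equation}\label{om}
\int_{|y|\ge A^{1/3}}\omega(t-y/A)\omega(y)dy\le CA^{-1/3}\omega(t).
\end{equation}
This is clear for $|t|\le1$. For $|t|>1$, use $\omega(t-y/A)\le4\omega(t)$ when $|y|\le A|t|/2$. For the remaining $y$, use $\omega(y)\le4(At)^{-2}$ and $\int\omega(t-y/A)dy=2A$.

Let $h$ be a block with $h+|h'|\le\kappa$, and let $0\le v\le\omega$. For $x=At\ge0$, put
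\[
D(x)=v\otimes h_A(x)-h_A(x)\int v=\frac1A\int\big(h(t-y/A)-h(t)\big)v(y)dy .
\]
The range $|y|\ge A^{1/3}$ is controlled by \eqref{om}. If $|y|<A^{1/3}$ and $y\le x$, the difference in the integrand has modulus at most $4A^{-2/3}\kappa(t)$. If $x<y<A^{1/3}$, it equals $-h(t)$. Hence, with an absolute constant $C$,
\begin{equation}\label{D}
-C\big(A^{-1/3}+1_{\{x<A^{1/3}\}}\big)\kappa_A(x)\le D(x)\le CA^{-1/3}\kappa_A(x).
\end{equation}
Since $\psi\ge c\kappa$, this gives (ii).

Now apply \eqref{pow} and \eqref{D} to the terms with $k<n$ in
\[
\Phi(f+\varphi_A)-\Phi(f)=\sum_{n\ge1}p_n\sum_{k=1}^n\binom nk f^{(n-k)\otimes}\otimes(\varphi^{k\otimes})_A .
\]
In the terms with $k=n$ the first factor is absent, and there is no error. Since $\sum p_nn^6(u+w)^n<\infty$, we get on $\R_+$
\begin{equation}\label{sup}
|\Phi(f+\varphi_A)-\Phi(f)-\psi_A|\le C\big(A^{-1/3}+1_{\{x<A^{1/3}\}}\big)\kappa_A .
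\end{equation}
From $f\ge c\kappa$ we have $\Phi(f)\ge c\kappa$ on $[1,\infty)$. Thus $\kappa_A\le A^{-1}\le CA^{-1/3}\Phi(f)$ on $[1,A^{1/3})$. The right side of \eqref{sup} is therefore at most $CA^{-1/3}(\Phi(f)+\psi_A)$ on $[1,\infty)$.

It remains to add $A^{-3/2}1_{(A,A+1]}$, which is at most $9A^{-1/2}\kappa_A$. Fix $\delta>0$ with $u+w+\delta<1$. For $x\ge0$, the function $s\mapsto\Phi(f+\varphi_A+s\kappa_A)(x)$ is increasing and convex. Its increment over $[0,\delta]$ is at most $C\kappa_A(x)$, by \eqref{sup} for the block $\varphi+\delta\kappa$. So, for large $A$, its increment over $[0,9A^{-1/2}]$ is at most $CA^{-1/2}\kappa_A(x)$. This proves (i).
\end{proof}

The second lemma is where the singularity of $\Phi$ enters. It provides a block $\varphi$ whose convolution square is large compared with $\varphi$ at one point, although the square of $\Psi_u(\varphi)$ is small compared with $\Psi_u(\varphi)$ everywhere.

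\begin{lem}
Let $R=1$, $0<u<1$ and $q=1-\Phi(u)$. There are a block $\varphi$, admissible for $u$, and a point $x_0>0$ such that $\psi=\Psi_u(\varphi)$ and $\varphi$ satisfy
\[
\psi\otimes\psi\le18q\,\psi,\qquad\varphi\otimes\varphi(x_0)\ge4\varphi(x_0)>0 .
\]
\end{lem}

\begin{proof}
Let $\sum_{k\ge1}d_kz^k$ be the inverse function of $\Psi_u$ near $0$, and put
\[
\varphi_0=\sum_{k\ge1}d_k(2q)^k\kappa^{k\otimes}.
\]
We have $\kappa^{k\otimes}(x)\le x^{k-1}/(k-1)!$ on $\R_+$. So a power series with positive radius and no constant term, applied to $\kappa$, converges absolutely and locally uniformly, and so does the differentiated series. It follows that $\varphi_0$ is $C^1$ on $\R_+$, that $\varphi_0(0)=2q/c_1>0$, and that
\[
\Psi_u(\varphi_0)=2q\kappa .
\]
If $\varphi_0$ were nonnegative, integration would give $\sum c_k(\int\varphi_0)^k=2q$. This is impossible: $\sum c_kz^k$ is at most $q$ for $0\le z\le1-u$, and it is infinite for $z>1-u$ because $R=1$. Hence $\varphi_0$ has a first zero $x_0>0$.

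Put $\varphi_1=\varphi_01_{[0,x_0]}$ and $\psi_1=\Psi_u(\varphi_1)$. Then $\varphi_1$ is a block. The function $\psi_1$ is continuous on $\R_+$, is at most $Ce^{Cx}$, and equals $2q\kappa$ on $[0,x_0]$. So $\psi_1\otimes\psi_1\le16q\psi_1$ on $[0,x_0]$. By continuity, there is $x_1>x_0$ such that
\[
\psi_1\otimes\psi_1\le17q\,\psi_1\quad\text{on }[0,x_1].
\]
For large $\tau$, define
\[
\delta=e^{-\tau(x_0+x_1)/2},\qquad\varphi(x)=e^{-\tau x}\varphi_1(x)+\delta\kappa(x).
\]
As $\tau\to\infty$, we have $\int\varphi\to0$. Since $\kappa(x-y)\le(1+y)^2\kappa(x)$ for $y\ge0$, we also have $\varphi\otimes\kappa\le a_\tau\kappa$ with $a_\tau\to0$. Hence $\psi\otimes\kappa\le\Psi_u(a_\tau)\kappa$, and
\[
\psi=e^{-\tau x}\psi_1+h,\qquad c_1\delta\kappa\le h\le\Psi_u'(a_\tau)\delta\kappa .
\]
In particular, $\varphi$ is admissible for large $\tau$. Moreover, uniformly in $x$,
\[
\psi\otimes\psi\le e^{-\tau x}(\psi_1\otimes\psi_1)+2\psi\otimes h
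\le e^{-\tau x}(\psi_1\otimes\psi_1)+o(1)\delta\kappa .
\]
On $[0,x_1]$, the first term on the right is at most $17q\psi$. On $(x_1,\infty)$, it is at most $Ce^{(C-\tau)x}$, which is uniformly $o(1)\delta\kappa(x)$ by the choice of $\delta$. Thus $\psi\otimes\psi\le18q\psi$ for large $\tau$. Finally,
\[
\frac{\varphi\otimes\varphi(x_0)}{\varphi(x_0)}\ge\frac{e^{-\tau x_0}\,\varphi_1\otimes\varphi_1(x_0)}{\delta}\to\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
We first describe a construction common to both parts. Let $A_0=1$. Let $f_0=\kappa/4$ for the example on $\R_+$, and $f_0=(\kappa+1_{[-1,0)})/4$ for the other example. Suppose that $f_{j-1}$ is given, with $u_{j-1}=\int f_{j-1}<1$. Take a block $\varphi_j$ admissible for $u_{j-1}$, to be specified below, and put
\[
f_j=f_{j-1}+(\varphi_j)_{A_j}+A_j^{-3/2}1_{(A_j,A_j+1]},\qquad
\Gamma_j=\big(\Psi_{u_{j-1}}(\varphi_j)\big)_{A_j}.
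\]
By Lemma 3.1, for every sufficiently large $A_j\ge A_{j-1}+1$ we have $u_j<1$ and
\begin{enumerate}
\item[(a)] $f_j-f_{j-1}\le2^{-j}A_{j-1}^{-2}$;
\item[(b)] $|\Phi(f_j)/(\Phi(f_{j-1})+\Gamma_j)-1|\le2^{-j}$ on $[1,\infty)$;
\item[(c)] $|\Gamma_j'|\le2^{-j}\Gamma_j$ a.e.\ on $\R_+$, and $\liminf_{x\to\infty}\Gamma_j(x)/\kappa(x)\ge j$;
\item[(d)] $\Gamma_i\otimes\Gamma_j\le2(\int\Gamma_i)\Gamma_j$ for $1\le i<j$.
\end{enumerate}
The blocks will be chosen so that $u_j\uparrow1$. Then $f=\lim f_j$ is the density of a distribution $\mu$. By (a), $f$ is bounded and
\begin{equation}\label{later}
f-f_j\le A_j^{-2}.
\end{equation}
For the second choice of $f_0$, the mean of $\mu$ is $+\infty$. So $\widehat\mu(-s)<1$ for small $s>0$, while $\widehat\mu(-s)\to\infty$ as $s\to\infty$. Thus $\widehat\mu(-s)=1$ for some $s>0$.

Let $g=\Phi(f)=\lim\Phi(f_j)$, which is bounded, and let $G_i=\sum_{j>i}\Gamma_j$. Iteration of (b) gives
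\begin{equation}\label{gG}
\prod_{j>i}(1-2^{-j})\le\frac{g}{\Phi(f_i)+G_i}\le\prod_{j>i}(1+2^{-j})\quad\text{on }[1,\infty).
\end{equation}
By (c), $\Phi(f_i)=O(\kappa)=o(G_i)$, and $\log G_i$ is Lipschitz on $\R_+$ with constant $2^{-i}$. Since $i$ is arbitrary, $g\in\cL_d$.

(i) Let $\varphi_j$ be the multiple of $\kappa(x)(1\wedge|x-1|)$ with integral $(1-u_{j-1})/2$. We have $c_2>0$ because $p_1<1$. Hence $c_1\varphi_j+c_2\varphi_j\otimes\varphi_j\ge c\kappa$, and $\varphi_j$ is admissible. Clearly $u_j\uparrow1$. By \eqref{later},
\[
\mu((A_j-1,A_j])\le C_jA_j^{-2},\qquad\mu((A_j,A_j+1])\ge A_j^{-3/2},
\]
where $C_j$ does not depend on $A_j$ or on later choices. Taking $A_j\ge4C_j^2$, we get $\mu\notin\cL_{loc}$.

(ii) For odd $j$, let $\varphi_j=(1-u_{j-1})\kappa/8$. This ensures that $u_j\uparrow1$. For these $j$ we have $\varphi_j\otimes\varphi_j\le(1-u_{j-1})\varphi_j$, and therefore $\Gamma_j\otimes\Gamma_j\le(1-\Phi(u_{j-1}))\Gamma_j$.

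For even $j$, take $\varphi_j$ and $x_0$ from Lemma 3.2 with $u=u_{j-1}$. Let $I_j=(A_jx_0,A_jx_0+1]$. By \eqref{later}, as $A_j\to\infty$, uniformly in the later choices,
\[
A_j\mu(I_j)\to\varphi_j(x_0),\qquad
A_j\mu^{2*}(I_j)\ge\varphi_j\otimes\varphi_j(x_0)+o(1).
\]
So we may choose $A_j$ such that $\mu^{2*}(I_j)\ge3\mu(I_j)$ and $A_jx_0\ge j$. Then $\mu\notin\cS_{loc}$.

For all $j$, we now have
\[
\Gamma_j\otimes\Gamma_j\le18(1-\Phi(u_{j-1}))\Gamma_j,\qquad
\int\Gamma_j\le\Phi(u_j)-\Phi(u_{j-1}).
\]
Together with (d), this yields $G_i\otimes G_i\le22(1-\Phi(u_i))G_i$. By \eqref{gG}, for each large $i$ there is $B$ such that $G_i/2\le g\le2G_i$ on $[B,\infty)$. For $x>2B$, it follows that
\[
\int_B^{x-B}g(x-y)g(y)dy\le176(1-\Phi(u_i))g(x).
\]
The factor on the right tends to $0$ as $i\to\infty$, and the bound persists when $B$ is increased.

For either choice of $f_0$, there is $s>0$ with $\int e^{-sy}g(y)dy\le1$. For large $x$,
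\[
\int_{-\infty}^{-B}g(x-y)g(y)dy\le2g(x)\int_{-\infty}^{-B}e^{-sy}g(y)dy .
\]
The range $y>x+B$ gives the same integral. The remaining ranges, $|y|\le B$ and $|x-y|\le B$, contribute $(2\int_{-B}^Bg+o(1))g(x)$ to $g\otimes g(x)$. Letting $x$, $B$ and $i$ tend to $\infty$ in this order, we obtain $g\otimes g\sim2g$.
\end{proof}

The roots just constructed are irregular only locally. To make the tail itself irregular, each scale has to use up almost all of the remaining mass. We therefore turn to a different construction. On each scale we follow a light tail until the tail of the sum exceeds it by a prescribed factor, and we place an atom at that point.

\begin{proof}[Proof of Theorem 1.4]
Let $H(t)=e^{-t}$ in case (i), and $H(t)=e^{-t}(1+t)^{-2}$ in case (ii). Let $Y,Y_1,Y_2,\dots$ be independent with $P(Y>t)=H(t)$ for $t\ge0$. Their density is at most $3H$. For $0<r<1$, let $N_r$ be independent of them with generating function $\Phi(1-r+rz)$, and put
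\[
T_r(t)=P(Y_1+\cdots+Y_{N_r}>t),\qquad t\ge0 .
\]
The continuous function $T_r/H$ is unbounded. In case (i), this is because $T_r(t)\ge P(N_r\ge2)(1+t)e^{-t}$. In case (ii), it is because the sum has no exponential moment.

{\it Step 1. The construction.} Let $r_1=1/2$. Given $r_j$, put
\[
q_j=T_{r_j}(0)=1-\Phi(1-r_j),\qquad M_j=q_j^{-1/3}>1 .
\]
Let $t_j>0$ be the first point at which $T_{r_j}(t)=M_jq_jH(t)$. Put $h_j=H(t_j)$ and $r_{j+1}=r_jh_j/2$. Then $q_j\downarrow0$ and $M_j\uparrow\infty$. Also $h_j\le1/M_j$, since $T_{r_j}\le q_j$.

Given scales $A_j>0$, we generate a variable $X$ together with a {\it level}. With probability $1/2$, the level is $0$ and $X=0$. Given that the level is at least $j\ge1$, draw a fresh copy of $Y$. If $Y\le t_j$, the level is $j$ and $X=A_jY$. Otherwise toss a fair coin. On heads, the level is $j$ and $X=A_jt_j$, and we call $X$ {\it atomic}. On tails, the level is at least $j+1$. Thus the level is at least $j$ with probability $r_j$.

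Let $\mu$ be the law of $X$. Let $S$ be the sum of $N$ independent copies of $X$, and let $\rho=\Phi(\mu)$ be its law. Let $J$ be the highest level among the summands, so that $P(J\ge j)=q_j$. Write $A_jV_j$ for the sum of the summands of level $j$, and $U_j$ for the sum of those of lower level. Put
\[
W_j(t)=P(J>j\text{ or }V_j>t),\qquad t\ge0 .
\]
This function does not depend on the scales, and it equals $T_{r_j}$ on $[0,t_j)$. By looking at the first summand of level at least $j$, and by the definition of $t_j$, we get
\begin{equation}\label{Wb}
\begin{gathered}
W_j(t)\ge q_{j+1}\ge q_jh_j/2,\\
\tfrac12q_jH(t\wedge t_j)\le W_j(t)\le M_jq_jH(t\wedge t_j).
\end{gathered}
\end{equation}

Let $E_j$ be the event that $J=j$ and all summands of level $j$ are atomic. Given that exactly $k\ge1$ summands have level at least $j$, the events $E_j$ and $\{J=j\}$ have probabilities $(h_j/2)^k$ and $(1-h_j/2)^k$. Hence
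\begin{equation}\label{E}
\begin{gathered}
P(E_j)\le q_jh_j/2,\qquad P(E_j)\le P(J=j)/M_j,\\
P(E_j,\,V_j>t_j)\le q_{j+1}/M_j .
\end{gathered}
\end{equation}
The jumps of $W_j$ on $(0,\infty)$ have total size $P(E_j)\le q_{j+1}$. By the first bound in \eqref{E},
\begin{equation}\label{Wt}
W_j(t_j)\ge M_jq_jh_j-q_jh_j/2\ge M_jq_jh_j/2 .
\end{equation}

We now choose $y_1,A_1,y_2,A_2,\dots$ in this order, with $y_0=A_0t_0=0$. Take $y_j\ge y_{j-1}+1$ such that $P(U_j>y_j)\le q_{j+1}/M_j$. Then take $A_j$ so large that $A_jt_j\ge A_{j-1}t_{j-1}+1$ and the following hold.
\begin{enumerate}
\item[(a)] Given that its level is $j$, $X$ exceeds $2y_j$ with probability at least $1/2$.
\item[(b)] $P(S\in I,\,J=j,\,E_j^c)\le q_{j+1}P(J=j)/M_j$ for every interval $I$ of length $1$.
\item[(c)] $W_j(t)\le3W_j(t+2y_j/A_j)$ for all $t\ge0$.
\end{enumerate}
Condition (b) can be met because, on the event in question, $S$ contains a summand whose conditional density is at most $3/(A_j(1-h_j))$. Condition (c) can be met because $W_j\ge q_{j+1}$, its jumps add up to at most $q_{j+1}$, and its continuous part is uniformly continuous.

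We have $\mu(\{A_jt_j\})\ge r_{j+1}\ge\bar\mu(A_jt_j)$. Hence $\mu\notin\cL$.

{\it Step 2. The sum is long-tailed.} By (a) and by the choice of $y_j$,
\begin{equation}\label{rho}
\begin{aligned}
\bar\rho(x)&\ge\tfrac12W_j(x/A_j)&&\text{for }0\le x\le2y_{j+1},\\
\bar\rho(x)&\le2W_j((x-y_j)/A_j)&&\text{for }x\ge y_j .
\end{aligned}
\end{equation}
From now on let $2y_j\le x\le2y_{j+1}$, so that $\bar\rho(x)\ge q_{j+1}/2$. Put $I=(x,x+1]$. By the choice of $y_j$, by (b) and by \eqref{E},
\[
P(S\in I,\,E_j^c)\le P(U_j>y_j)+\frac{q_{j+1}}{M_j}+\sum_{i>j}\frac{2P(J=i)}{M_i}\le\frac{8\bar\rho(x)}{M_j}.
\]
If $x\le A_jt_j+y_j$, then \eqref{rho}, (c) and \eqref{Wt} give $\bar\rho(x)\ge M_jq_jh_j/12$. So $P(E_j)\le6\bar\rho(x)/M_j$. If $x>A_jt_j+y_j$, then the event $\{S\in I\}\cap E_j$ forces $V_j>t_j$ or $U_j>y_j$. Its probability is then at most $2q_{j+1}/M_j\le4\bar\rho(x)/M_j$. In both cases $\rho(I)\le14\bar\rho(x)/M_j$. Thus $\rho\in\cL$, and (i) is proved.

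{\it Step 3. In case (ii), the sum is subexponential.} Let $S'$ be an independent copy of $S$. By \eqref{rho} and (c),
\begin{equation}\label{shift}
\bar\rho(x-y_j)\le6W_j(x/A_j)\le12\bar\rho(x).
\end{equation}
Put $Z_i=A_jY_i$ if $Y_i\le t_j$, and $Z_i=\infty$ otherwise. By \eqref{rho}, (c) and \eqref{Wb},
\[
P(S>y_j,\,S>y)\le6M_jq_jP(Z_1>y)\quad\text{for all }y\in\R .
\]
Apply this first to $S$ and then to $S'$. From $\kappa\otimes\kappa\le8\kappa$ we have $P(Y_1+Y_2>t)\le25H(t)$. Hence
\begin{align*}
P(S>y_j,\,S'>y_j,\,S+S'>x)&\le36M_j^2q_j^2\,P(Z_1+Z_2>x)\\
&\le900M_j^2q_j^2\,H\big((x/A_j)\wedge t_j\big)\\
&\le3600\,q_j^{1/3}\bar\rho(x).
\end{align*}
Fix $B>0$, and distinguish whether $S\wedge S'$ lies in $[0,B]$, in $(B,y_j]$ or in $(y_j,\infty)$. With \eqref{shift}, we obtain
\[
\overline{\rho^{2*}}(x)\le2\bar\rho(x-B)+24\bar\rho(B)\bar\rho(x)+3600\,q_j^{1/3}\bar\rho(x).
\]
Let $x\to\infty$ and then $B\to\infty$. This gives $\limsup\overline{\rho^{2*}}/\bar\rho\le2$. On $\R_+$ the lower limit is always at least $2$. Hence $\rho\in\cS$.
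\end{proof}

\section{Proofs of Theorem 1.1 and Corollary 1.1}

If $\widehat\mu(s)<\infty$, put $\mu_{\langle s\rangle}(dx)=e^{sx}\mu(dx)/\widehat\mu(s)$. We need the following result of Watanabe and Yamamuro.

\begin{lem}[Theorem 2.1 of \cite{wy10}; Lemma 4.1 of \cite{wy17}]
Let $\gamma>0$ and $\widehat\mu(\gamma)<\infty$. Then $\mu\in\cL(\gamma)$ is equivalent to $\mu_{\langle\gamma\rangle}\in\cL_{loc}$, and $\mu\in\cS(\gamma)$ is equivalent to $\mu_{\langle\gamma\rangle}\in\cS_{loc}$.
\end{lem}

When $r>0$ and $\Phi(r)<\infty$, the function $\Phi_r(z)=\Phi(rz)/\Phi(r)$ is a generating function with radius $R/r$. We have
\begin{equation}\label{tilt}
\Phi(\mu)_{\langle\gamma\rangle}=\Phi_r(\mu_{\langle\gamma\rangle})\quad\text{if }\widehat\mu(\gamma)=r .
\end{equation}

\begin{proof}[Proof of (i) of Theorem 1.1]
Necessity is (ii) of Theorem 1.4. Sufficiency is essentially known, and we recall the argument. We use three standard properties of $\cS$ from \cite[Chapter 3]{fkz}. First, $\cS$ is preserved when a tail is replaced by an asymptotically proportional one. Next, let $Z_i\ge0$ be independent with a common law in $\cS$. Then Kesten's bound
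\[
P(Z_1+\cdots+Z_n>x)\le C_\delta(1+\delta)^nP(Z_1>x)
\]
holds for every $\delta>0$. Finally, for $n\ge2$,
\[
\lim_{A\to\infty}\limsup_{x\to\infty}\frac{P(Z_1+\cdots+Z_n>x,\ Z_1\wedge Z_2>A)}{P(Z_1>x)}=0 .
\]

Let $R>1$, $m=\Phi'(1)$ and $\rho=\Phi(\mu)\in\cS$. From
\[
\bar\rho(x-b)\ge p_n\,\mu^{(n-1)*}([-b,\infty))\,\bar\mu(x)
\]
we get $\bar\mu\le C\bar\rho$ on $\R_+$. So we may assume that $X_i\le Z_i$, where the $Z_i$ have tail $1\wedge C\bar\rho$ on $\R_+$. If $X_1+\cdots+X_n>x$, then either two summands exceed $A$ or one exceeds $x-nA$. Hence, for every $\eps>0$, there are $n_0$ and $A$ such that
\[
(1-\eps)\bar\rho(x)\le m\bar\mu(x-n_0A)\quad\text{for large }x .
\]
In the other direction, Bonferroni's inequality gives
\[
\overline{\mu^{n*}}(x)\ge n\bar\mu(x+A)\,\mu^{(n-1)*}([-A,\infty))-n^2\bar\mu(x+A)^2 .
\]
So $\bar\rho(x)\ge(m-\eps)\bar\mu(x+A)$ for large $A$ and $x$. As $\rho\in\cL$, we conclude that $\bar\rho\sim m\bar\mu$. Thus $\mu\in\cS$.
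\end{proof}

\begin{proof}[Proof of (ii) of Theorem 1.1]
Suppose that the criterion holds and that $\Phi(\mu)\in\cS_{loc}$. We claim that $|\widehat\mu(it)|<1$ for $t\ne0$. Otherwise $\mu$ is carried by a coset of $(2\pi/t)\mathbb Z$. Take the points $x_n$ of Lemma 2.1 in $(2\pi/t)\mathbb Z$. Then both $\theta$ and $K$ are carried by countable sets. This contradicts \eqref{Leb}, whose derivation did not use \eqref{W}. The claim and the criterion give \eqref{W}. Also $p_1=\Phi'(0)>0$. So both classes are closed, by (i) and (ii) of Theorem 1.2.

If $R=1$, neither class is closed, by (ii) of Theorem 1.3. Suppose that $R>1$ and $\Phi'(z_0)=0$ with $|z_0|<1$. The uniform distribution $\upsilon$ on $[a-b,a+b]\subset\R_+$ has $\widehat\upsilon(i)=e^{ia}b^{-1}\sin b$, which can be any point of the open unit disc. Hence, for small $\delta>0$, we can choose $\upsilon$ so that
\[
\mu(dx)=\delta\kappa(x)dx+(1-\delta)\upsilon(dx)
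\]
satisfies $\widehat\mu(i)=z_0$. This $\mu$ lies in $\cS_{ac}\cap\cB\cap\cP_+$. Part (iii) of Theorem 1.2 now gives an absolutely continuous counterexample on $\R_+$ for both classes.
\end{proof}

\begin{proof}[Proofs of (iii) and (iv) of Theorem 1.1]
Suppose that the criterion in (iii) holds and that $\Phi(\mu)\in\cS(\gamma)$. Then $r=\widehat\mu(\gamma)$ satisfies $\Phi(r)<\infty$, so $r<R$. Thus $\Phi_r$ satisfies the criterion in (ii). By \eqref{tilt} and Lemma 4.1, $\mu\in\cS(\gamma)$.

Counterexamples are transferred as follows. Let $r\ge1$ and $\Phi(r)<\infty$. Let $\eta$ be an absolutely continuous distribution with $\widehat\eta(-s)=1/r$ for some $s>0$. Such an $s$ exists automatically if $r>1$ and $\eta\in\cP_+$. Dilations commute with $\Phi_r$ and preserve $\cL_{loc}$ and $\cS_{loc}$, so we may assume that $s=\gamma$. Then $\mu=\eta_{\langle-\gamma\rangle}$ has $\widehat\mu(\gamma)=r$ and $\mu_{\langle\gamma\rangle}=\eta$. By \eqref{tilt} and Lemma 4.1, if $\eta$ is a counterexample for $\Phi_r$ and $\cS_{loc}$, then $\mu$ is one for $\Phi$ and $\cS(\gamma)$. The same holds for $\cL_{loc}$ and $\cL(\gamma)$.

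If $\Phi(R)<\infty$, then $R<\infty$ and $\Phi_R$ has radius $1$. Take $r=R$ and apply (ii) of Theorem 1.3 to $\Phi_R$. Use the example on $\R_+$ if $R>1$, and the other example if $R=1$. If $\Phi(R)=\infty$ and $\Phi'(z_0)=0$ with $|z_0|<R$, take $r$ with $1\vee|z_0|<r<R$. Then $\Phi_r$ has a critical point in the open unit disc, and the proof of (ii) supplies $\eta\in\cP_+$. This proves (iii).

In (iv), the case $p_1=1$ is trivial. Let $p_1<1$. Part (i) of Theorem 1.4 deals with $\cL$, and part (i) of Theorem 1.3 deals with $\cL_{loc}$ and $\cL_{ac}$. For $\cL(\gamma)$, apply the latter to $\Phi_r$ and transfer the example, with $1<r<R$ if $R>1$, and with $r=1$ if $R=1$.

All these counterexamples lie in $\cP_+$, except those for $\cS(\gamma)$ and $\cL(\gamma)$ when $R=1$. Note that $\Phi(\mu)\in\cP_+$ if and only if $\mu\in\cP_+$. If $R=1$ and $\mu\in\cP_+$ is not concentrated at $0$, then $\Phi(\mu)$ has no exponential moment, and so it is not in $\cL(\gamma)$. This proves the last assertion of the theorem.
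\end{proof}

\begin{proof}[Proof of Corollary 1.1]
In (i), $\Phi'(z)$ is a multiple of $e^{az}$, or of $(1-z/R)^{-b}$ with $b\ge1$. In (ii), the only zero of $\Phi'$ is $-(1-p)/p$ in the first case and $-1/a$ in the second. In (iii), $\Phi'$ is a nonconstant entire function of exponential type. By Hadamard's factorization theorem, it has no zero if and only if it is a multiple of $e^{az}$. Here $a>0$, because the coefficients are nonnegative. The three assertions now follow from Theorem 1.1.
\end{proof}

\section{Remarks on earlier work}

Embrechts et al.\ \cite{egv} prove that $\cS\cap\cP_+$ is closed under $\Phi$-roots for constant, Poisson and geometric $N$. General light-tailed $N$ and the whole line are studied by Cline \cite{cl} and Watanabe \cite{wa08}. In (i) of Theorem 1.1, only the necessity is claimed as new.

For $\gamma>0$, the Poisson case is treated by Embrechts and Goldie \cite{eg82} on the half line, and by Pakes \cite{pa} and Watanabe \cite{wa08} on the line. Cline \cite{cl} states a converse theorem in $\cS(\gamma)$ for general random sums. The counterexample of Watanabe \cite{wa19} shows that such a statement cannot hold for every $N$. Part (iii) of Theorem 1.1 identifies the $N$ for which closure does hold.

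Both conditions in that part are needed. For example, let $a,b>0$ and consider the Poisson--inverse Gaussian generating function
\[
\exp\big\{a\big(1-\sqrt{1+b(1-z)}\big)\big\}.
\]
It has no critical point, but it is finite at $R=1+1/b$. For this $N$, the class $\cS_{loc}$ is closed under $\Phi$-roots and the class $\cS(\gamma)$ is not.

For the local classes and for densities, compound Poisson sums on the half line are treated by Watanabe and Yamamuro \cite{wy10}, Shimura and Watanabe \cite{sw23}, and Matsui and Watanabe \cite{mw}. Results on the line are obtained in \cite{wy10,ma,mw} under assumptions on exponential moments or of monotonicity type. Theorem 1.2 needs neither kind of assumption. We use the class $\cB$ only in Step 3 of Lemma 2.1, to control sums of many summands of bounded size. The criterion in (ii) of Theorem 1.1 is also necessary for the full class $\cS_{ac}$, by the same examples. We do not claim that it is sufficient there.

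For the long-tailed classes, counterexamples with constant $N$ appear in \cite{sw05,wy17}. Counterexamples for certain random sums, including compound Poisson sums, are due to Xu et al.\ \cite{xfw,xwcy}. Widely separated scales are a familiar device in such work. The additional point in Sect.\ 3 is that the shape used at each scale is determined by $\Phi$ itself, through the inverse series in Lemma 3.2 and through the stopping points $t_j$. This is what allows $N$ to be arbitrary.

\end{document}
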